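# Exact exponents and condensation in weighted networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weight-driven growth model of Barrat, Barthélemy and Vespignani when each vertex has its own reinforcement parameter, drawn from an arbitrary bounded distribution. No mean-field approximation is made, and all limits hold with probability one. The main results are (i) exact exponents $\gamma$ for strengths and degrees and $\alpha$ for weights, which always satisfy $\gamma=3-2/\alpha$; (ii) a transition to a phase in which a vanishing fraction of the edges carries an explicit positive fraction of the weight; and (iii) the exact disparity exponent of the hubs. For a constant parameter we obtain a proof of the exponents previously predicted. The solution relies on a factorization of the weight dynamics over the two ends of an edge.

## 1 Introduction

Transportation, communication and collaboration networks have links of very unequal intensity. Measurements show that these weights are broadly distributed and correlated with the topology [1,2]. The standard model for such features is that of Barrat, Barthélemy and Vespignani (BBV) [3], reviewed in [2]. New vertices attach preferentially to vertices of large strength, and each new link adds a total weight $\delta$ to the older links of its target. Replacing strengths and weights by their averages leads to $P(s)\propto s^{-\gamma}$, $P(k)\propto k^{-\gamma}$ and $P(w)\propto w^{-\alpha}$, with

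$$\gamma=\frac{4\delta+3}{2\delta+1},\qquad \alpha=2+\frac1\delta . \tag{1}$$

Real vertices do not all respond to a new link in the same way, and vertex-dependent couplings $\delta_i$ were therefore proposed in [2,4]. The problem is then harder. The growth of a vertex depends on the couplings of its neighbors, counted with weights that are themselves evolving.

In this paper we solve the model for any distribution $\rho$ of couplings whose support has a finite maximum $\delta_*$. We prove that

$$\gamma=1+\frac{2\kappa}{\kappa+\delta_*},\qquad \alpha=1+\frac{\kappa}{\delta_*}, \tag{2}$$

where $\kappa>\delta_*$ is the root of $\int\rho(da)/(\kappa-a)=1$, and $\kappa=\delta_*$ if there is no such root. The power laws hold up to the scale of the largest strength and weight. We also determine the growth of every vertex and edge, the disparity of the hubs, and the size of the condensate. Eq. (1) is the special case of a constant coupling, for which we know of no earlier proof.

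## 2 Tools for the analysis of growing weighted networks

We first collect definitions and four lemmas that do not depend on the growth rule, which is given in Section 3. We write $\rho(g)=\int g\,d\rho$, and $F\sim F'$ when $F/F'\to1$. Convergence of measures is weak convergence.

**• *Weights, strength and disparity***

An edge $e$ has weight $w_e$. A vertex $i$ has degree $k_i$, strength $s_i=\sum_{e\ni i}w_e$ and disparity $Y_2(i)=\sum_{e\ni i}(w_e/s_i)^2$ [2]. The total strength is $S=\sum_i s_i$.

**• *Effective coupling***

Let $\rho$ be a probability measure on $I=[0,\delta_*]$, where $\delta_*\in(0,\infty)$ is the maximum of its support. Put $G(\theta)=\int\rho(da)/(\theta-a)$ and

$$\kappa=\inf\{\theta>\delta_*:G(\theta)\le1\},\qquad \omega=1-G(\kappa),\qquad \mu(da)=\frac{\rho(da)}{\kappa-a}+\omega\,\mathrm{Dirac}_{\delta_*}(da). \tag{3}$$

If $G(\delta_*)>1$, then $\kappa>\delta_*$ and $\omega=0$. Otherwise $\kappa=\delta_*$. In both cases $\mu$ is a probability measure, with mean $\kappa(1-\omega)-1+\omega\delta_*=\kappa-1$.

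On continuous functions on $I$ define

$$Bg(a)=a\,g(a)+\rho(g),\qquad Z_u=e^{uB}1 .$$

The semigroup $e^{uB}$ preserves positivity. It is a continuous-time form of Kingman's selection–mutation model [5], whose convergence we need uniformly in the starting point.

**Lemma 1.** *As $u\to\infty$, uniformly in $a\in I$, we have $\partial_u\ln Z_u(a)\to\kappa$, and $e^{uB}g(a)/Z_u(a)\to\mu(g)$ for every continuous $g$.*

*Proof.* Let $z(u)=\rho(Z_u)$. Since $B$ is bounded and self-adjoint on $L^2(\rho)$, the function $z(u)=\langle1,e^{uB}1\rangle$ is log-convex. Hence $z'/z$ increases to a finite limit.

From $\partial_uZ_u(a)=aZ_u(a)+z(u)$ we get

$$Z_u(a)=e^{au}+\int_0^ue^{a(u-v)}z(v)\,dv .$$

Thus $z=\varphi+\varphi*z$, with $\varphi(u)=\int e^{au}\rho(da)$. The Laplace transform of $z$ diverges at $\theta<\delta_*$. At $\theta>\delta_*$ it equals $\sum_{j\ge1}G(\theta)^j$, which is finite exactly when $\theta>\kappa$. Therefore $z'/z\uparrow\kappa$.

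The positive function $y=z(u)/Z_u(a)$ solves the logistic equation $y'=y\,(z'/z-a-y)$, so $y\to\kappa-a$. This convergence is uniform, because $y$ is monotone in $a$ and the limit is continuous. Since $\partial_u\ln Z_u=a+y$, the first claim follows.

Now let $\pi$ be any limit of the probability measures $g\mapsto e^{uB}g(a)/Z_u(a)$ along a sequence of pairs $(u,a)$ with $u\to\infty$. Since $\partial_uZ_u=e^{uB}B1$ and $B1(c)=c+1$, the mean of $\pi$ is $\kappa-1$. For $g\ge0$, Duhamel's formula gives

$$e^{uB}g(a)\ge\int_0^uZ_{u-v}(a)\int e^{cv}g(c)\,\rho(dc)\,dv .$$

We have $Z_{u-v}/Z_u\to e^{-\kappa v}$, so Fatou's lemma yields $\pi(dc)\ge\rho(dc)/(\kappa-c)$. The difference of these two measures has mass $\omega$ and first moment $\omega\delta_*$. It is therefore concentrated at $\delta_*$, and $\pi=\mu$. ∎

**• *Growing quantities***

Consider a non-explosive Markov jump process. We call its jumps *steps* and let $n=n(t)$ count them. The drift $LQ$ of an observable $Q$ is the step rate times the expected jump of $Q$.

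A *growing quantity* $Q$ is born at a stopping time $b$ with $1\le Q(b)\le J$, is constant between steps, and has jumps in $[0,J]$. Here $J$ is a constant. We write $u=t-b$ for its age. The martingale $Q-\int LQ$ has bracket at most $J\int LQ$, so the strong law for martingales gives, almost surely (a.s.),

$$Q(t)\sim\int_b^tLQ\quad\text{whenever the integral diverges.} \tag{4}$$

The next lemma compares $Q$ with a Yule process. For $r\ge0$ and $\zeta>-1$ put

$$\Psi^\zeta=(1+\zeta e^{-ru})^{-Q/J},\qquad\text{so that}\qquad \Psi^\zeta\ge\exp(-\zeta e^{-ru}Q/J). \tag{5}$$

**Lemma 2.** *If $\zeta\,(LQ-rQ)\ge0$ at all times, then $\Psi^\zeta$ has nonpositive drift. Given the history up to $b$, and for $y>0$:*

*(a) If $LQ\le rQ$, then $\mathrm{Prob}(\sup_ue^{-ru}Q>y)\le2e^{-y/2J}$.*

*(b) If $LQ\ge rQ$, then $\mathrm{Prob}(\inf_ue^{-ru}Q<1/y)\le(e/y)^{1/J}$.*

*(c) If $LQ=rQ$, then $e^{-ru}Q$ converges a.s. to a limit in $(0,\infty)$.*

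*Proof.* Write $\Psi^\zeta=e^{\theta(u)Q}$. Then $\theta'=-r(e^{\theta J}-1)/J$. By convexity, $e^{\theta j}-1\le(j/J)(e^{\theta J}-1)$ for $0\le j\le J$. The drift of $\Psi^\zeta$, including its explicit time derivative, is thus at most

$$\Psi^\zeta\,\frac{e^{\theta J}-1}{J}\,(LQ-rQ).$$

This is nonpositive, since $e^{\theta J}-1$ has the sign of $-\zeta$. The maximal inequality for positive supermartingales gives (a) with $\zeta=-1/2$ and (b) with $\zeta=y$. In case (c), $e^{-ru}Q$ is a positive local martingale. It therefore converges, and its limit is positive by (b). ∎

**• *Limit profile***

The following argument is of the stochastic-approximation type [6]. It requires no spectral gap, which allows us to treat the condensed phase.

**Lemma 3.** *Let $X_t$ be a random finite measure on a compact metric space. Suppose its jumps are nonnegative measures and its mass $|X_t|$ is a growing quantity. Suppose $LX(f)=X(Af)$, where $A$ is a bounded operator on continuous functions, $A1\ge1$, and $e^{uA}$ preserves positivity. Suppose finally that $e^{uA}f/e^{uA}1\to\nu(f)$ uniformly, for every continuous $f$. Then, with $\lambda=\nu(A1)$, a.s.*

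$$\frac{X_t}{|X_t|}\to\nu,\qquad |X_t|\sim\lambda\int_b^t|X|,\qquad \frac{|X_{t+u}|}{|X_t|}\to e^{\lambda u},\qquad |X_t|=e^{(\lambda+o(1))t}.$$

*Proof.* Since $L|X|\ge|X|$, Lemma 2(b) gives $\inf_te^{-t}|X_t|>0$.

Fix $f$, a spacing $h>0$, and a multiple $u$ of $h$. The process $M_v=X_{t+v}(e^{(u-v)A}f)$, $0\le v\le u$, is a martingale. Its jumps are at most a constant times those of $|X|$, so its bracket grows at rate $O(|X_{t+v}|)$. Given the history up to $t$, the mean of $|X_{t+v}|$ is at most $e^{\|A\|v}|X_t|$. The conditional variance of $M_u-M_0$ is therefore $O(|X_t|)$.

Chebyshev's inequality and the conditional Borel–Cantelli lemma, applied in each residue class modulo $u$, now give

$$X_{t+u}(f)=X_t(e^{uA}f)+o(|X_t|),\qquad t\in b+h\mathbb N .$$

The same holds with $1$ in place of $f$, and $X_t(e^{uA}1)\ge|X_t|$. Along this lattice we thus have

$$\limsup_t\left|\frac{X_t(f)}{|X_t|}-\nu(f)\right|\le\left\|\frac{e^{uA}f}{e^{uA}1}-\nu(f)\right\|_\infty ,$$

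and the right side vanishes as $u\to\infty$.

Taking $u=h$ and $f=1$ shows that $|X_{t+h}|\le(e^{\|A\|h}+o(1))|X_t|$. By monotonicity, the normalized measure moves by $O(h)$ between late lattice times. Letting $h\to0$, and using a countable dense set of functions $f$, proves the first claim.

It follows that $L|X|\sim\lambda|X|$, and (4) gives the second claim. The logarithmic derivative of $\int_b^t|X|$ then tends to $\lambda$, which gives the other two. ∎

**• *From growth rates to distributions***

Consider items $v=1,2,\dots$, numbered in order of birth; they will be vertices or edges. Finitely many exist initially, and a fixed number is born at each step. Item $v$ has a birth time $b_v$, a growing quantity $Q_v$, and a rate $r_v\in[0,r_*]$ known at birth. We assume that:

- in one step, the jumps of all existing $Q_v$ add up to at most $J$;
- a.s. $n(t+u)/n(t)\to e^{\lambda u}$ for all $u$, with $\lambda>0$, so that $n=e^{(\lambda+o(1))t}$;
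- a.s. the empirical law of the $r_v$ tends to a nonrandom law $\eta$, whose support has maximum $r_*>0$.

No independence between items is assumed. Let $P_t(x)$ be the fraction of items with $Q_v(t)\ge x$. For $x>1$ put $\Phi(x)=\int\eta(dr)\,x^{-\lambda/r}$, so that $\Phi(x)=x^{-\lambda/r_*+o(1)}$ as $x\to\infty$.

**Lemma 4.** *There are nonrandom constants $c,C>0$ such that the following hold a.s., for all $x\ge2$ and $\xi>0$.*

*(a) If $LQ_v\le r_vQ_v$ for all $v$, then $\limsup_tP_t(x)\le C\Phi(x)$ and $P_t(n^\xi)\le n^{-\lambda\xi/r_*+o(1)}$. If $\xi>r_*/\lambda$, then $P_t(n^\xi)=0$ eventually.*

*(b) If $LQ_v\ge r_vQ_v$ for all $v$, then $\liminf_tP_t(x)\ge c\,\Phi(x)$. If $\xi<r_*/\lambda$, then $P_t(n^\xi)\ge n^{-\lambda\xi/r_*+o(1)}$.*

*Proof for fixed $x$.* The items of age at least $u$ are those born by time $t-u$. Hence the empirical law of $(r_v,t-b_v)$ tends to that of an independent pair $(R,U)$, where $R$ has law $\eta$ and $U$ is exponential with rate $\lambda$. We have $\Phi(x)=\mathrm{Prob}(e^{RU}\ge x)$, which extends $\Phi$ to all $x>0$.

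The probability that $e^{rU}\ge x/y$ is nondecreasing in $r$ and is at most $(x/y)^{-\lambda/r}$. Conditioning on $R\ge r_*/2$ therefore gives

$$\Phi(x/y)\le C_1\,y^{2\lambda/r_*}\,\Phi(x)\qquad(x>1,\ y\ge1). \tag{6}$$

The number of items above a level is monotone in $t$ and in the level. By (6) and the assumption on $n(t)$, it suffices to treat integer $t$ and $x$, at the price of constant factors.

For each integer $t$ we shall choose processes $\psi_v$ on $[b_v,t]$ with nonpositive drift. Their jumps will be at most $1/J$ times those of $Q_v$ in absolute value. For any such choice, a.s.

$$\sum_v\psi_v(t)\le\sum_v\psi_v(b_v)+o(n). \tag{7}$$

Indeed, the difference of the two sums is at most the final value $M$ of the martingale of compensated jumps. The total jump at each step is at most $1$ in absolute value. The bracket is thus at most the integrated step rate $\Lambda_t$, and $\Lambda_t\sim n$ by (4). We have

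$$\mathrm{Prob}(|M|>\varepsilon N,\ \Lambda_t\le N)\le\frac1{\varepsilon^2N}.$$

This is summable over integers $t$ and powers of two $N\ge e^{\lambda t/2}$, which proves (7).

For (a), take

$$\psi_v=\min\{1,\ p_v\Psi_v^{-1/2}\},\qquad p_v=\exp\!\big(-xe^{-r_v(t-b_v)}/2J\big),$$

where $\Psi_v^{-1/2}$ is (5) with $\zeta=-1/2$ and $r=r_v$. Then $\psi_v(b_v)\le2p_v$, and $\psi_v(t)=1$ whenever $Q_v(t)\ge x$. By (7) and (6),

$$\limsup_tP_t(x)\le2\,\mathbb E\exp\!\big(-xe^{-RU}/2J\big)=2\int_0^\infty e^{-y}\,\Phi\!\left(\frac{x}{2Jy}\right)dy\le C\Phi(x).$$

For (b), put $c_0=\frac12\ln2$ and $q=e^{-c_0/J}<1$. Select the items with $c_0e^{r_v(t-b_v)}>x$. For these let $\psi_v$ be (5) with $\zeta=1$ and $r=r_v$, and for the others let $\psi_v=0$. A selected item has $\psi_v(b_v)\le q^2$, and it has $\psi_v(t)\ge q$ if $Q_v(t)<x$. By (7), asymptotically at most a fraction $q$ of the selected items lies below $x$. Hence

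$$\liminf_tP_t(x)\ge(1-q)\,\Phi(x/c_0)\ge c\,\Phi(x).$$

*Proof for $x=n^\xi$.* In case (a), Lemma 2(a) and Borel–Cantelli give $Q_v(t)\le C'\ln(v+1)\,e^{r_*(t-b_v)}$ for all $v$ and $t$, with $C'$ random and finite. An item above $n^\xi$ was thus born before time $(1-\lambda\xi/r_*+o(1))\,t$. There are at most $n^{1-\lambda\xi/r_*+o(1)}$ such items, and eventually none if $\xi>r_*/\lambda$.

In case (b), fix a small $\varepsilon>0$ and call $v$ *slow* if $\inf_ue^{-r_vu}Q_v<v^{-\varepsilon}$. By Lemma 2(b), the expected number of slow items among the first $N$ is $O(N^{1-\varepsilon/J})$. Markov's inequality along powers of two shows that their number is a.s. $o(N)$.

Fix $0<\sigma<1-\lambda\xi/r_*$. There are then $n^{\sigma+o(1)}$ items that are born before $\sigma t$, are not slow, and have $r_v>r_*-\varepsilon$. Each satisfies $Q_v(t)\ge n^{-\varepsilon+(1-\sigma)(r_*-\varepsilon)/\lambda+o(1)}$, which exceeds $n^\xi$ if $\varepsilon$ is small. Letting $\sigma\uparrow1-\lambda\xi/r_*$ completes the proof. ∎

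## 3 Modeling heterogeneous reinforcement

Earlier analyses of the BBV rule use the continuous approximation [2–4,7,8]. Exact solutions are available for different rules, in which weights are frozen [9] or attachment selects an edge or a pair of vertices [10,11]. The BBV rule has no closed master equation for $P(s)$, because the jumps of $s_i$ involve the ratios $w_e/s_j$ at all neighbors $j$.

Random couplings were introduced in [4, Sec. V] by analogy with the fitness model. Condensation in that model was discovered by Bianconi and Barabási [12] and proved in [13,14]. The closest rigorous work is that of Fountoulakis and Iyer [15], who prove condensation in trees where the attractiveness of a vertex depends on the types of its neighbors. There, the contribution of an edge is fixed at its creation. Here, it keeps growing from both ends.

We start from a finite loopless graph without isolated vertices, with unit weights and with couplings in $I$. At each step a new vertex receives an independent coupling of law $\rho$. It chooses $m\ge1$ targets independently, vertex $i$ being chosen with probability $s_i/S$. Each choice of $i$ creates an edge of weight $1$ to the new vertex, and increases every old edge $e\ni i$ by

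$$\Delta w_e=\delta_i\,\frac{w_e}{s_i}. \tag{8}$$

The right side is evaluated before the step. A target chosen twice receives two parallel edges, which are counted separately.

Following the classical embedding of urn schemes [16], we let steps occur at rate $S/m$. This leaves the sequence of graphs unchanged. Each step increases $S$ by between $2m$ and $2m(1+\delta_*)$, so the process does not explode and $S(t)$ has finite moments of all orders.

The effects of the $m$ choices on a linear function of the weights add up. Its drift is therefore the same as if each vertex $i$ were chosen singly at rate $s_i$. This rate cancels the denominator in (8), and for $e=\{i,j\}$ we obtain

$$Lw_e=(\delta_i+\delta_j)\,w_e,\qquad Lk_i=s_i,\qquad Ln=S/m. \tag{9}$$

To close the equation for the strength, we record which couplings the weight is attached to. Define measures $X^i$ on $I$ and $X$ on $I^2$ by

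$$X^i(g)=\sum_{e=\{i,j\}}w_e\,g(\delta_j),\qquad X(f)=\sum_i\sum_{e=\{i,j\}}w_e\,f(\delta_i,\delta_j),$$

where the sums over $e$ run over the edges at $i$. Their masses are $s_i$ and $S$.

Old edges at $i$ grow according to (9). New edges appear at rate $s_i=X^i(1)$ and lead to a coupling of law $\rho$. Hence

$$LX^i(g)=X^i\big((\delta_i+B)g\big). \tag{10}$$

A new edge at $i$ is counted in $X$ in both directions. New edges thus contribute $\sum_is_i\int[f(\delta_i,c)+f(c,\delta_i)]\,\rho(dc)$ to $LX(f)$. Both marginals of $X$ equal $\sum_is_i\,\mathrm{Dirac}_{\delta_i}$, so

$$LX(f)=X\big((B\otimes1+1\otimes B)f\big). \tag{11}$$

Eq. (11) is the factorization that solves the model. Its semigroup is $e^{uB}\otimes e^{uB}$, so that on average the two ends of a unit of weight evolve as independent copies of Kingman's model.

## 4 Exact results

### 4.1 Total weight and condensation

**Theorem 1.** *Almost surely, as the number of steps $n$ tends to infinity,*

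$$S/n\to2m\kappa,\qquad X/S\to\mu\otimes\mu .$$

*Proof.* Apply Lemma 3 to (11). Its convergence hypothesis holds with $\nu=\mu\otimes\mu$: for products of functions by Lemma 1, and for all continuous functions by the Stone–Weierstrass theorem. Since $A1(a,b)=a+b+2$, we have $\lambda=2\kappa$. Finally, (4) and (9) give $n\sim\int_0^t S/m\sim S/(2m\kappa)$. ∎

The same proof gives

$$n(t+u)/n(t)\to e^{2\kappa u},\qquad n(t)=e^{(2\kappa+o(1))t}. \tag{12}$$

The number $\kappa$ is thus the limiting mean weight of an edge. If an edge is sampled in proportion to its weight, the couplings at its two ends are asymptotically independent with law $\mu$.

When $G(\delta_*)<1$, the measure $\mu$ has an atom $\omega>0$ at $\delta_*$, although $\rho$ has none. Consider the edges whose two couplings exceed $\delta_*-\varepsilon$, and let $n\to\infty$ and then $\varepsilon\to0$. Their share of all edges vanishes, because the younger end of an edge has a coupling of law $\rho$. Their share of the total weight tends to

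$$\omega^2=\left(1-\int\frac{\rho(da)}{\delta_*-a}\right)^2. \tag{13}$$

In the same sense, a vanishing fraction of the vertices holds a fraction $\omega$ of the total strength.

### 4.2 Topology-weight correlations

**Theorem 2.** *Almost surely, for every vertex $i$ and every edge $e=\{i,j\}$, as $n\to\infty$,*

$$s_i=n^{\frac{\kappa+\delta_i}{2\kappa}+o(1)},\qquad w_e=n^{\frac{\delta_i+\delta_j}{2\kappa}+o(1)},\qquad \frac{s_i}{k_i}\to\kappa+\delta_i,\qquad \frac{X^i}{s_i}\to\mu . \tag{14}$$

*If $\kappa>\delta_*$, the two factors $n^{o(1)}$ converge to random limits in $(0,\infty)$. In all cases,*

$$Y_2(i)=k_i^{-\chi_i+o(1)},\qquad \chi_i=\min\left\{1,\ \frac{2(\kappa-\delta_*)}{\kappa+\delta_i}\right\}. \tag{15}$$

*Proof.* Lemma 3 applies to (10) with $\nu=\mu$ and $\lambda=\kappa+\delta_i$. By (4), $k_i\sim\int s_i\sim s_i/(\kappa+\delta_i)$. Lemma 2(c) applies to $w_e$ by (9). Together with (12), these facts give (14).

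If $\kappa>\delta_*$, the function $h(a)=1/(\kappa-a)$ is continuous and positive, and $Bh=\kappa h$. Lemma 2(c) then applies to constant multiples of $X^i(h)$ and $X(h\otimes h)$, with rates $\kappa+\delta_i$ and $2\kappa$. We know that $X^i(h)\sim\mu(h)s_i$ and $X(h\otimes h)\sim2m\kappa\,\mu(h)^2n$. Hence $s_ie^{-(\kappa+\delta_i)t}$ and $ne^{-2\kappa t}$ have positive finite limits, which proves the claim on prefactors.

For (15), let $W=\sum_{e\ni i}w_e^2$ and $r=\max\{\kappa+\delta_i,\ 2(\delta_i+\delta_*)\}$. The jumps of $w_e$ are at most $J$, so $Lw_e^2\le(2w_e+J)Lw_e$. Adding the new edges gives

$$LW\le2(\delta_i+\delta_*)\,W+(2J\delta_*+1)\,s_i .$$

Condition on the history up to the birth time $b$ of $i$. By (10) and Lemma 1, the mean of $s_i$ at age $u$ is at most $s_i(b)\,e^{\delta_iu}Z_u(\delta_*)=e^{(\kappa+\delta_i+o(1))u}$. Gronwall's inequality bounds the mean of $W$ by $e^{(r+o(1))u}$. Markov's inequality at integer ages, Borel–Cantelli and monotonicity then give $W\le e^{(r+o(1))t}$ a.s.

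Conversely, $W\ge s_i$ because all weights are at least $1$. Since $X^i/s_i\to\mu$, vertex $i$ eventually has an edge $e$ to a neighbor with coupling above $\delta_*-\varepsilon$, and $W\ge w_e^2$. Thus $W=e^{(r+o(1))t}$. Dividing by $s_i^2$ gives (15). ∎

The strength of each vertex therefore remains asymptotically proportional to its degree, whatever $\rho$ may be. The disparity is more sensitive. It decays as $1/k$, up to subpolynomial factors, only if $\delta_i\le\kappa-2\delta_*$. Beyond this value it decays more slowly, and in the condensed phase its exponent is zero at every vertex.

### 4.3 Strength, degree and weight distributions

Let $P^s_n(x)$, $P^k_n(x)$ and $P^w_n(x)$ be the fractions of strengths, degrees and weights that are at least $x$ after $n$ steps. Let $\gamma$ and $\alpha$ be given by (2). We write $P\asymp\Phi$ if

$$c\,\Phi(x)\le\liminf_nP_n(x)\le\limsup_nP_n(x)\le C\,\Phi(x)\quad\text{for all }x\ge2,$$

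with nonrandom constants $c,C>0$.

**Theorem 3.** *The following hold almost surely.*

*(i) For $0<\xi<1/(\gamma-1)$, both $P^s_n(n^\xi)$ and $P^k_n(n^\xi)$ equal $n^{-\xi(\gamma-1)+o(1)}$. For $\xi>1/(\gamma-1)$ they eventually vanish. The same holds for $P^w_n$, with $\alpha$ in place of $\gamma$.*

*(ii) The upper and lower limits in $n$ of $P^s_n(x)$ and $P^k_n(x)$ are $x^{1-\gamma+o(1)}$ as $x\to\infty$. If $\kappa>\delta_*$, then more precisely*

$$P^s,\ P^k\asymp\int\rho(da)\,x^{-2\kappa/(\kappa+a)}. \tag{16}$$

*(iii) For every $\rho$,*

$$P^w\asymp\iint\mu(da)\,\rho(db)\,x^{-2\kappa/(a+b)}=x^{1-\alpha+o(1)}. \tag{17}$$

*Proof.* By (12), we may use Lemma 4 with $\lambda=2\kappa$. In each application the total jump is bounded, because that of $S$ is.

*Weights.* Take $Q_e=w_e$ and $r_e=\delta_i+\delta_j$, so that $LQ_e=r_eQ_e$. Given the past, the coupling of a target has as its law a marginal of $X/S$, which tends to $\mu$. The coupling of the new vertex is independent, with law $\rho$. By the strong law for bounded martingale differences, $\eta$ is the law of $a+b$ under $\mu\otimes\rho$. Thus $r_*=2\delta_*$, and Lemma 4 gives all the claims on weights.

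*Strengths.* Take $Q_i=X^i(g)$, where $g$ is positive and continuous, and rescaled so that $g\ge1$. Then $s_i\le Q_i\le\|g\|_\infty s_i$, and by (6) this constant factor is harmless.

If $\kappa>\delta_*$, choose $g\propto h$. Eq. (10) gives $LQ_i=(\kappa+\delta_i)Q_i$. The law $\eta$ is that of $\kappa+a$ under $\rho$, and Lemma 4 gives the claims.

If $\kappa=\delta_*$, fix $0<\varepsilon<\kappa$ and use the two functions

$$g_+(a)=\frac1{\kappa+\varepsilon-a},\qquad g_-(a)=(a-\kappa+\varepsilon)_++\frac p\kappa,\qquad p=\int(a-\kappa+\varepsilon)_+\,\rho(da)>0 .$$

Since $G(\kappa+\varepsilon)\le1$, we have $Bg_+\le(\kappa+\varepsilon)g_+$. We also have $Bg_-\ge(\kappa-\varepsilon)g_-$. For $a\ge\kappa-\varepsilon$ this follows from $Bg_-\ge ag_-$, and for smaller $a$ from $Bg_-\ge p=\kappa g_-$. Apply Lemma 4(a) to $g_+$ with $r_i=\delta_i+\kappa+\varepsilon$, and Lemma 4(b) to $g_-$ with $r_i=\delta_i+\kappa-\varepsilon$. Then let $\varepsilon\to0$.

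*Degrees.* The upper bounds follow from $k_i\le s_i$. For the lower bounds, put $K=20m(1+\delta_*)$ and let $V$ be the set of vertices with strength at least $Kx$ after step $n$. Call a vertex of $V$ *open* while its degree is below $x$.

Among steps $n+1,\dots,2n$, let $H$ count those whose first target is open, and let $H'$ be the sum of the corresponding conditional probabilities. Always $H\le x|V|$. For large $n$ we have $S\le5m(1+\delta_*)n$ during these steps. So if more than half of $V$ is still open at the end,

$$H'\ge n\cdot\frac{|V|}2\cdot\frac{Kx}{5m(1+\delta_*)n}=2x|V| .$$

Computed step by step, $\exp[(1-e^{-1})H'-H]$ is a supermartingale starting at $1$. The event that more than half of $V$ stays open thus has conditional probability at most $e^{-x|V|/4}$.

By the results on strengths, these bounds are a.s. summable in $n$, both for fixed $x$ and for $x=(3n)^\xi$ with $\xi<1/(\gamma-1)$. Hence, for all large $n$, at least $|V|/2$ vertices have degree at least $x$ after steps $2n$ and $2n+1$. With (6), the lower bounds pass from strengths to degrees. ∎

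Eliminating $\kappa$ from (2) gives a relation that depends neither on $\rho$ nor on $m$:

$$\gamma=3-\frac2\alpha . \tag{18}$$

It can be tested on data without any knowledge of the couplings. At the transition and throughout the condensed phase, $\gamma=\alpha=2$.

### 4.4 Case studies

**• *Constant coupling***

Here $\kappa=1+\delta$, and (2) reduces to (1). Theorem 3 gives pure power laws up to constant factors, and Theorem 2 gives $s_i/k_i\to2\delta+1$, as predicted in [2,3]. In addition,

$$Y_2(i)=k_i^{-\min\{1,\ 2/(2\delta+1)\}+o(1)} .$$

The original model thus has a change of regime in its hubs at $\delta=1/2$. This occurs before the variance of the weights diverges, at $\delta=1$.

**• *Uniform couplings on $[0,d]$***

Here $\kappa=d/(1-e^{-d})$, so there is no condensation, and

$$\gamma=1+\frac2{2-e^{-d}},\qquad \alpha=1+\frac1{1-e^{-d}} .$$

Eqs. (16) and (17) also fix the logarithmic corrections: $P^s,P^k\asymp x^{1-\gamma}/\ln x$ and $P^w\asymp x^{1-\alpha}/(\ln x)^2$.

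**• *Triangular couplings***

For the density $2(d-a)/d^2$ on $[0,d]$ we have $G(d)=2/d$. Condensation occurs for $d>2$, and the condensed fraction of the weight is $(1-2/d)^2$. The value $\gamma=2$, which a constant coupling approaches only as $\delta\to\infty$, is reached here at a mean coupling of $2/3$.

**• *Comparison with mean field***

The natural mean-field closure, which to our recollection is the one used in [4], replaces the coupling of each neighbor by the mean $\langle\delta\rangle$ of $\rho$. Vertex $i$ then grows at rate $1+\langle\delta\rangle+\delta_i$. Summing over vertices requires the total growth rate $\lambda$ to satisfy $G(\lambda-1-\langle\delta\rangle)=1$. For $\kappa>\delta_*$, this predicts the strength exponent

$$\frac{1+\langle\delta\rangle+\delta_i}{1+\langle\delta\rangle+\kappa}\qquad\text{instead of}\qquad\frac{\kappa+\delta_i}{2\kappa}.$$

By Theorem 2, the weighted mean coupling of the neighbors actually tends to $\kappa-1$. Jensen's inequality applied to $G(\kappa)=1$ gives $\kappa-1>\langle\delta\rangle$ unless $\rho$ is a point mass. The closure therefore underestimates the exponent of every vertex, because it misses the faster growth of edges leading to strongly coupled neighbors.

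For uniform couplings on $[0,4]$, the closure gives about $0.42$ for a vertex with $\delta_i=0$, whereas the exact value is $1/2$. For an edge joining two couplings close to $4$ it gives about $1.13$, which would outgrow the total weight. The exact value is about $0.98$.

## 5 Conclusions and perspectives

The weight-driven model can be solved with arbitrary bounded couplings, because its mean evolution factorizes over the two ends of an edge. The mean weight $\kappa$ and the largest coupling $\delta_*$ determine the exponents of all three distributions. Heterogeneity changes these exponents and can drive the network into a condensed phase, but it preserves the relation $\gamma=3-2/\alpha$.

Several questions remain. We have bounded the upper and lower limits of $P_n(x)$ at fixed $x$, but have not shown that they coincide. For $m>1$, our proofs concern independently chosen targets and do not cover the variant that forbids parallel edges. We have also not determined how many edges share the condensate; the analogous question for the fitness model is studied in [17]. Finally, bounded couplings that are fixed in time cannot make the strength of a vertex grow superlinearly with its degree. The relation $s\propto k^{1.5}$ measured for airports [1,2] thus points to a further ingredient, such as couplings that grow with the traffic.
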